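\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Trapped ion chain as a neural network of nearly maximal capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any $\epsilon>0$, a long chain of $N$ trapped ions with phonon-mediated Ising interactions can store $2^{(1-\epsilon)N}$ spin patterns. Each pattern is recovered exactly from any $\delta N$ spin flips, in any order of updating, with $\delta>0$ independent of $N$. It suffices to space the ions evenly, to modulate in time a force common to all of them, and to apply static longitudinal fields. No auxiliary neurons are needed. If the force may vary from ion to ion, a harmonic trap suffices, and the redundancy is within a factor of order $\ln(1/\delta)$ of the minimum possible for any memory.
\end{abstract}
\maketitle

Strings of trapped ions are among the best controlled many-spin systems. A state-dependent force couples the internal states of the ions through their collective vibrations \cite{force}, and the resulting long range interaction resembles that of a Hopfield neural network (NN) \cite{hopfield}. Pons {\it et al.} \cite{pons} turned this resemblance into a proposal for a distributed memory. By shaping the trap or adding longitudinal fields, they stabilized the spin patterns of the two lowest modes. Their simulations of 40 ions gave up to four stored patterns, recovered with high probability after eight random flips. These patterns were later used to encode qubits \cite{pons2}.

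More control over the couplings is now available. A force with several frequency components sets the weight of each mode \cite{global}. Individual addressing gives general couplings \cite{korenblit}, and hence the $0.14N$ patterns of the Hebb rule \cite{ags}. Antiferromagnetic coupling to one mode produces $2^{N/2}$ ground states \cite{grass}, but neighbouring ones are only two flips apart.

Large robust capacities are hard to obtain even with freely chosen couplings. Pairwise networks of $N$ binary neurons have been shown to hold $2^{\Theta(\sqrt N)}$ \cite{hillar} and $2^{\Theta(N/\ln N)}$ \cite{fiete} patterns that resist a finite fraction of random errors, though not of worst-case errors. The minima of a spin glass have been used as memories on numerical and experimental evidence \cite{marsh}. The closest result to ours is the expander network of Chaudhuri and Fiete \cite{chaudhuri}, which stores $2^{cN}$ patterns and corrects a finite fraction of errors. Like the recent model of Ref.~\cite{kafraj}, it relies on auxiliary neurons. Once these are counted, its guaranteed rate is $c<1/2$.

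Here we show that an ion chain can store arbitrarily close to one bit per ion while correcting a finite fraction of worst-case errors. To our knowledge this was not known for any pairwise binary network. We first fix the model and state the results. We then give a criterion for recovery and a way of counting patterns, and apply both to a harmonic trap and to an anharmonic one. Throughout, $c$ and $C$ denote positive absolute constants whose values may change.

The neurons are Ising spins $S_i=\pm1$ with energy
\begin{equation}
H=-\frac12\sum_{i\ne j}J_{ij}S_iS_j-\sum_i h_iS_i .
\label{H}
\end{equation}
A {\it descent} is any sequence of single flips, each lowering $H$, continued until no such flip is left. A pattern $\xi$ is {\it stored with radius} $r$ if every descent that starts within $r$ flips of $\xi$ ends at $\xi$. This is stricter than the test of Ref.~\cite{pons}, where the errors and the updates are random. Balls of radius $r$ around different patterns are disjoint. For $r=\delta N$ with $\delta<1/2$, the number $P$ of patterns in any memory therefore obeys the sphere-packing bound
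\begin{equation}
\log_2P\le N\left[1-\delta\log_2(1/\delta)\right]+o(N).
\label{packing}
\end{equation}

Consider ions of mass $m$, confined to a line, with orthonormal axial modes $b_n$ and frequencies $\omega_1\le\dots\le\omega_N$. Let ion $i$ feel the force $S_i\sum_kF_{ik}\cos\nu_kt$, with distinct $\nu_k$. Each mode responds as a driven oscillator, and the time-averaged energy has the form (\ref{H}) with \cite{global,korenblit}
\begin{equation}
J_{ij}=\sum_kF_{ik}F_{jk}\sum_n\frac{b_n(i)\,b_n(j)}{2m(\omega_n^2-\nu_k^2)} .
\label{J}
\end{equation}
The $h_i$ are static longitudinal fields. We take Eqs.~(\ref{H}) and (\ref{J}) as the model. The overall scale of $H$ does not affect descents, and we use it as the unit of energy. We prove two statements.

(A) {\it For every sufficiently small $\delta>0$ and all large $N$, a harmonically trapped chain with site-dependent $F_{ik}$ can store $P$ patterns with radius $\delta N$, where}
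\begin{equation}
\log_2P\ge N\left[1-C\delta\ln^2(1/\delta)\right].
\label{A}
\end{equation}

(B) {\it For every $0<\epsilon<1$ and all large $N$, an evenly spaced chain with a uniform force, $F_{ik}=F_k$, can store}
\begin{equation}
P\ge2^{(1-\epsilon)N}
\label{B}
\end{equation}
{\it patterns with radius $\delta N$, where $\delta=c\,\epsilon^{10}$. With the force fixed, any configuration outside a vanishing fraction of the $2^N$ can be made one of these patterns by the choice of the fields.}

In both cases we arrange that $J_{ij}=-G_{ij}$ for $i\neq j$, with $G$ positive semidefinite and of low rank. Then $H=\frac12S\cdot GS-h\cdot S$ up to a constant. The patterns are no longer the modes themselves. They are configurations with nearly the same value of $G\xi$, so that $G$ acts as a set of parity checks. Memories defined by linear constraints were studied for non-binary neurons in Refs.~\cite{nullspace}.

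To test a configuration $\xi$, flip a set $A$ of $s$ spins. The new state is $\xi-2v$, where $v_i=\xi_i$ on $A$ and $v_i=0$ elsewhere. With $\phi_i=\xi_i(h-G\xi)_i$, the energy above $\xi$ is
\begin{equation}
E(A)=2\,v\cdot Gv+2\sum_{i\in A}\phi_i .
\label{E}
\end{equation}
As in the decoding of expander codes \cite{sipser}, we add up the gains from correcting each error separately:
\begin{align}
\Gamma(A)&=\sum_{i\in A}\left[E(A)-E(A\setminus\{i\})\right]\nonumber\\
&=4\,v\cdot Gv-2\sum_{i\in A}G_{ii}+2\sum_{i\in A}\phi_i .
\label{Gamma}
\end{align}
Suppose that, for an integer $D\le N$ and constants $\beta,\gamma>0$,
\begin{equation}
s\le E(A)\le\beta s,\qquad\Gamma(A)\ge\gamma s
\label{criterion}
\end{equation}
whenever $1\le s\le D$. A descent that starts with $s<D/\beta$ has $E<D$ at all times, so it never reaches $s=D$. It cannot stop at $0<s<D$, because $\Gamma>0$ there. Hence {\it $\xi$ is stored with any radius below $D/\beta$.}

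The same criterion controls speed and lifetime. With random updating at zero temperature, one step lowers $E$ on average by at least $\gamma s/N\ge\gamma E/(\beta N)$. The probability that $\xi$ has not been reached after $t$ steps is thus at most $Ne^{-\gamma t/(\beta N)}$, and recall takes $O(\ln N)$ sweeps. For Metropolis updating at temperature $T$ started from $\xi$, detailed balance bounds the probability of a given configuration at a given step by $e^{-E/T}$. The distance $r=\lfloor\delta N\rfloor\le D$ is then reached within $t$ steps with probability at most $t\,(eN/r)^re^{-r/T}$. For $T<1/\ln(e/\delta)$ the memory lasts for a time exponential in $N$.

We now count patterns. Let $G$ have rank at most $M\le N$ and norm at most $W$, and let $0<\eta\le W$. We claim that the $2^N$ configurations can be divided into at most
\begin{equation}
{\cal N}=\left[200\,(W/\eta)\,(N/M)^{3/2}\right]^M
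\label{classes}
\end{equation}
classes such that $|(G\xi-G\xi')_i|\le\eta$ for all $i$ whenever $\xi$ and $\xi'$ are in the same class.

The number of integer vectors $k$ in $d$ dimensions with $\sum|k_n|\le L$ is at most $2^{\min(d,L)}\binom{d+L}{d}$. It is therefore bounded by both
\begin{equation}
[2e(1+L/d)]^d\quad\mbox{and}\quad[2e(1+d/L)]^L .
\label{lattice}
\end{equation}
Take orthonormal vectors $u_1,\dots,u_M$ whose span contains the range of $G$, and put $\tau=\eta/(2W)$. Round $u_n\cdot\xi/\tau$ towards zero to an integer $k_n$, so that $\sum|k_n|\le\sqrt{MN}/\tau$. The remainder $z=G(\xi-\tau\sum k_nu_n)$ has $|z|^2\le\eta^2M/4$. Round $2z_i/\eta$ towards zero to an integer $l_i$, so that $\sum|l_i|\le\sum l_i^2\le M$. Two configurations with the same $(k,l)$ have $G\xi-G\xi'=z-z'$ and $|z_i-z_i'|\le\eta$. By (\ref{lattice}), $k$ takes at most $[6e(W/\eta)\sqrt{N/M}]^M$ values and $l$ at most $(4eN/M)^M$. This proves (\ref{classes}).

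For the harmonic trap we use the restricted isometry theorem \cite{baraniuk}. It provides a constant $C_1\geq1$ with the following property. If $M\ge C_1D\ln(N/D)$, an $M\times N$ matrix $R$ with independent random entries $\pm M^{-1/2}$ satisfies, with probability at least $1-2e^{-cM}$,
\begin{equation}
\tfrac34|v|^2\le|Rv|^2\le\tfrac54|v|^2
\label{rip}
\end{equation}
for all $v$ with at most $D$ nonzero entries. Fix such an $R$ for $D=\lfloor4\delta N\rfloor$ and $M=\lceil4C_1N\delta\ln(1/\delta)\rceil$, and set $G=R^TR$. Then $G_{ii}=1$. Splitting a vector into blocks of at most $D$ entries shows that $\|G\|\le\frac54\lceil N/D\rceil\le1/\delta$.

With $\eta=1/8$, Eq.~(\ref{classes}) gives $\log_2{\cal N}\le CN\delta\ln^2(1/\delta)$, so the largest class has the size claimed in (\ref{A}). Choose $\xi^0$ in this class and set $h=G\xi^0$. Every member then has $|\phi_i|\le1/8$, and Eqs.~(\ref{E}), (\ref{Gamma}) and (\ref{rip}) give
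\[
\tfrac54s\le E(A)\le\tfrac{11}4s,\qquad\Gamma(A)\ge\tfrac34s\qquad(s\le D).
\]

These couplings need only the centre-of-mass mode $b_1(i)=N^{-1/2}$. Take $M$ tones with $\nu_k^2=\omega_1^2+k\Delta$ and $F_{ik}=(2mNk\Delta)^{1/2}R_{ki}$. At fixed $N$, Eq.~(\ref{J}) gives $J_{ij}=-G_{ij}+O(\Delta)$. For small $\Delta$ the error changes each single-flip energy by at most $1/4$, and so changes $E$ and $\Gamma$ by at most $s/4$. Thus (\ref{criterion}) holds with $\beta=3$ and $\gamma=1/2$. Since $\delta N<D/3$, this proves (A).

The second approach dispenses with site-dependent forces and shapes the trap instead. We use the evenly spaced chain \cite{johanning}. In units where the spacing, the mass and the Coulomb constant equal one, let the axial potential on $0<Z<N+1$ be
\[
V(Z)=\sum_{l\ge0}\Big[\frac1{Z+l}+\frac1{N+1+l-Z}-\frac2{l+1}\Big].
\]
This is the potential that the missing ions of an infinite lattice would produce. The positions $Z_j=j$, $j\in I=\{1,\dots,N\}$, are therefore in equilibrium. The elastic constants are $K_{jj}=4\zeta(3)$ and $K_{jl}=-2/|j-l|^3$. We need two facts about this matrix: {\it its eigenvalues are all different, and for $N\ge5$}
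\begin{equation}
b_n(j)^2\le\frac CN\ln^2\frac{2N}n .
\label{flat}
\end{equation}
Related results for Toeplitz matrices and for L\'evy generators are in Refs.~\cite{toeplitz}. We give a direct proof.

The matrix $K$ is the restriction to $I$ of the convolution with symbol $\lambda(p)=4\sum_{l\ge1}(1-\cos lp)/l^3$. Put $\ell(p)=2-2\cos p$ and
\[
\Pi_\rho(p)=\sum_{l\in\mathbb Z}\rho^{|l|}e^{ilp}=\frac{1-\rho^2}{(1-\rho)^2+\rho\,\ell(p)} .
\]
From $l^{-3}=\frac12\int_0^1\rho^{l-1}\ln^2\!\rho\,d\rho$ we get $\lambda(p)=\int_0^1[\Pi_\rho(0)-\Pi_\rho(p)]\rho^{-1}\ln^2\!\rho\,d\rho$. Hence, for any $p_n\in(0,\pi)$,
\begin{align}
\lambda(p)-\lambda(p_n)&=[\ell(p)-\ell(p_n)]\,\Phi(p),\label{factor}\\
\Phi(p)&=\int_0^1\frac{\Pi_\rho(p)\ln^2\!\rho\;d\rho}{(1-\rho)^2+\rho\,\ell(p_n)} .\nonumber
\end{align}
So $\lambda$ increases on $[0,\pi]$. Being an average of $\lambda$, the eigenvalue $\omega_n^2$ equals $\lambda(p_n)$ for some $p_n\in(0,\pi)$, which we now fix. The Fourier coefficients of $\Phi$ are positive and summable, and
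\[
c_0\le\Phi(p)\le\Phi(0)=\lambda(p_n)/\ell(p_n),
\]
where $c_0=\int_0^1(1-\rho)(1+\rho)^{-3}\ln^2\!\rho\,d\rho$.

By Wiener's lemma the Fourier coefficients $U_l$ of $1/\Phi$ are absolutely summable. They satisfy $U_l\le0$ for $l\ne0$. Indeed, $\Phi$ is a uniform limit of finite sums $\sum_j a_j/(\ell+d_j)$ with $a_j,d_j>0$. The zeros of such a sum interlace its poles, so its reciprocal has the form $a'+a''\ell-\sum_j a_j'/(\ell+d_j')$ with $a'',a_j',d_j'>0$. Each term has nonpositive coefficients at $l\neq0$, since $1/(\ell+d_j')$ is a positive multiple of some $\Pi_\rho$. It follows that
\begin{equation}
\sum_{l\ne0}|U_l|=U_0-1/\Phi(0)<U_0\le1/c_0 .
\label{U}
\end{equation}

Extend an eigenvector $b$ by zero outside $I$, and let $y$ be its convolution with the coefficients of $\Phi$. By (\ref{factor}), the eigenvalue equation reads $y_{j+1}+y_{j-1}=2y_j\cos p_n$ for $j\in I$. So $y$ is exactly a combination of $\cos p_nj$ and $\sin p_nj$ on $0\le j\le N+1$. Outside $I$ we have $\sum_lU_ly_{j-l}=b(j)=0$. By (\ref{U}), $|y_j|$ is there at most a fixed fraction, less than one, of $\sup|y|$. Thus $\sup|y|$ is attained in $I$ and nowhere else.

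In particular, the linear map from eigenvectors to sinusoids is injective. If the eigenvalue were degenerate, its image would contain $y_j=\cos p_nj$. Then $y_0=1\ge\max_I|y|$, a contradiction. The eigenvalues are therefore distinct.

A sinusoid obeys $y_j=2y_{j+l}\cos lp_n-y_{j+2l}$, so $y_j^2\le5(y_{j+l}^2+y_{j+2l}^2)$. Summing over $\lfloor(N-1)/4\rfloor$ values of $l$, directed towards the farther end of the chain, gives
\[
\max_Iy_j^2\le\frac{80}N\sum_{j\in I}y_j^2\le\frac{80}N\,\Phi(0)^2
\]
for normalized $b$. By (\ref{U}), $|b(j)|\le(2/c_0)\max_I|y|$. It remains to bound $\Phi(0)$. Splitting the series for $\lambda$ at $l=\pi/p$ gives $\lambda(p)\le Cp^2\ln(2\pi/p)$, so $\Phi(0)\le C\ln(2\pi/p_n)$. Since $\lambda\ge2\ell$, comparison with the nearest-neighbour chain gives $\omega_n^2\ge8\sin^2[\pi n/(2N+2)]\ge2n^2/N^2$. Since $\lambda(p)\le7p$, we obtain $p_n\ge2n^2/(7N^2)$. This proves (\ref{flat}).

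With a uniform force, Eq.~(\ref{J}) becomes $J_{ij}=\sum_nc_nb_n(i)b_n(j)$, where $c_n=\sum_kF_k^2/[2m(\omega_n^2-\nu_k^2)]$. Take $N$ tones with $\nu_k^2=\omega_k^2-\Delta$. Because the frequencies are distinct, the matrix $\Delta/(\omega_n^2-\nu_k^2)$ tends to the identity as $\Delta\to0$. Any positive $c_n$ can thus be obtained exactly, with all $F_k^2>0$. Adding a constant to all the $c_n$ changes only the diagonal of $J$. We can therefore realize
\begin{equation}
G=\sum_nw_n\,b_nb_n^T
\label{G}
\end{equation}
for any weights $w_n\ge0$.

We will choose the weights at random. The analogue of (\ref{rip}) for randomly selected modes loses logarithms of $N$ \cite{fourier}, and in general it must \cite{blasiok}, so it does not give a radius proportional to $N$. We use instead the fact that the error $v$ inherits its signs from $\xi$. For typical $\xi$, at most about half of $|v|^2$ can then be concentrated in a few modes. One half is exactly the borderline in (\ref{Gamma}), and a bias field on a small fraction of the ions supplies the missing margin.

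Set $\theta=\epsilon/8$, $\eta=\theta/100$ and $\alpha=c\epsilon/\ln(2/\epsilon)$, with $c$ so small that $\alpha\le\eta$ and $20\alpha\log_2(1/\alpha)\le\epsilon/4$. By (\ref{flat}), the modes $n>\alpha N$ have $b_n(i)^2\le\Lambda/N$, with $\Lambda=C\ln^2(2/\alpha)\ge1$. Take $x_0=c\alpha^8/\ln^{12}(2/\alpha)$, with $c$ so small that
\begin{equation}
40\,\Lambda\,x^{1/4}\ln(4e/x)\le\alpha^2\qquad(0<x\le x_0),
\label{small}
\end{equation}
and let $D=\lfloor x_0N\rfloor$. For $n\le\alpha N$ put $w_n=1$. Make the following choices independently:
for $n>\alpha N$, $w_n=1/\alpha$ with probability $\alpha$ and $w_n=0$ otherwise;
each ion belongs to a set $Q$ with probability $\theta$;
and $\xi$ is uniformly random.
Let $\chi_i$ be the indicator of $Q$.

We show that three properties hold with probability tending to one as $N\to\infty$. The tool is Hoeffding's inequality \cite{hoeffding}: a sum of independent variables confined to intervals of lengths $d_i$ deviates from its mean by $t$ or more, in a given direction, with probability at most $\exp(-2t^2/\sum d_i^2)$.

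(i) {\it The rank of $G$ is at most $3\alpha N$, $|Q|\le2\theta N$, and $G_{ii}\le1+\eta$ for all $i$.} The first two follow from the law of large numbers. Each $G_{ii}$ has mean one, and exceeds $1+\eta$ with probability at most $\exp(-2\eta^2\alpha^2N/\Lambda^2)$.

For a vector $v$ with $s$ entries $\pm1$ and all others zero, put $x=s/N$ and $a_n=b_n\cdot v$. Call a mode {\it loud} if $n>\alpha N$ and $a_n^2>\sqrt x$. Let $f=\sum_{\rm loud}a_nb_n$, so that $v\cdot f=|f|^2\le s$.

(ii) {\it Every such $v$ with $1\le s\le D$ satisfies}
\begin{equation}
v\cdot Gv\ge(1-\eta)s-|f|^2 .
\label{quiet}
\end{equation}
The sum of $w_na_n^2$ over the modes that are not loud is a lower bound for $v\cdot Gv$, and has mean $s-|f|^2$. Its random terms have $\sum a_n^4\le s\sqrt x$. By (\ref{small}), it falls $\eta s$ below its mean with probability at most
\[
\exp(-2\eta^2\alpha^2s/\sqrt x)\le(4e/x)^{-2s}.
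\]
There are at most $(2e/x)^s$ vectors for each $s$. The total probability of failure is at most $\sum_{s=1}^D(s/N)^s$, which tends to zero.

(iii) {\it For every $A$ with $1\le s\le D$, the vector $v$ built from $\xi$ and $A$ satisfies}
\begin{equation}
|f|^2\le\left(\tfrac12-\tfrac\theta4+10\eta\right)s+|A\cap Q| .
\label{loud}
\end{equation}
There are too many sets $A$ for a direct union bound. We therefore approximate $f$ by a member of a much smaller family, using Maurey's sampling method as in Refs.~\cite{fourier}. If no mode is loud there is nothing to prove. Otherwise $\sqrt x<a_n^2\le\Lambda s^2/N$ for some $n$, so $s\sqrt x>1/\Lambda$. This gives $s>(N/\Lambda^2)^{1/3}$ and, by (\ref{small}), $sx^{1/4}\ge1$.

Put $B=sx^{-1/4}$ and $L=\lceil sx^{1/4}\rceil$, and note that $\sum_{\rm loud}|a_n|\le B$. Draw $L$ independent vectors, each equal to $B\,{\rm sgn}(a_n)\,b_n$ with probability $|a_n|/B$ for every loud $n$, and to zero otherwise. Write their average as $f+z$. Each $z_i$ has mean zero, and
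\[
\Pr(|z_i|>t)\le2e^{-t^2/2\sigma^2},\qquad\sigma^2=\Lambda x^{1/4}\ge\frac{B^2\Lambda}{NL}.
\]
Let $\bar z_i=(|z_i|-\eta)_+$, where $t_+=\max(t,0)$. Integrating the tail and using (\ref{small}) gives $\langle\bar z_i^2\rangle\le4\sigma^2e^{-\eta^2/2\sigma^2}\le\eta^2x$. Some draw therefore has $|\bar z|^2\le\eta^2s$. For this draw define
\[
g_i={\rm sgn}(f_i+z_i)\,\left(|f_i+z_i|-\eta\right)_+ .
\]
Then $|g_i|\le|f_i|+\bar z_i$ and $|g_i-f_i|\le2\eta+\bar z_i$. Hence $|g|^2\le|f|^2+3\eta s\le2s$ and $v\cdot(f-g)\le3\eta s$, so that
\begin{equation}
|f|^2=2v\cdot f-|f|^2\le2v\cdot g-|g|^2+9\eta s .
\label{approx}
\end{equation}

For given $s$, the vector $g$ is determined by $(B/L)\sum k_nb_n$, where the integers $k_n$ obey $\sum|k_n|\le L$. It thus belongs to a family that does not depend on $\xi$ or $Q$. By (\ref{lattice}), (\ref{small}) and $sx^{1/4}\le L\le2sx^{1/4}$, this family has at most
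\[
(4eN/L)^L\le\exp\left[\tfrac52sx^{1/4}\ln(4e/x)\right]\le e^{\eta^2s/16}
\]
members.

Fix a member with $|g|^2\le2s$. Put $\kappa_i=\frac12-\frac\theta4+\chi_i$ and $Y_i=(2\xi_ig_i-\kappa_i)_+$. The $Y_i$ are independent and lie in $[0,2|g_i|]$. We have $\xi_ig_i>0$ with probability at most $1/2$, and $(2|g_i|-\kappa_i)_+\le g_i^2/\kappa_i$. Since $\kappa_i\ge1$ on $Q$,
\[
\langle Y_i\rangle\le g_i^2\left[\frac{1-\theta}{1-\theta/2}+\frac\theta2\right]\le g_i^2 .
\]
So $\sum_iY_i\le|g|^2+\eta s$, except with probability $e^{-\eta^2s/4}$. Summed over the family and over $s>(N/\Lambda^2)^{1/3}$, these probabilities tend to zero. Outside the exceptional event, every $A$ satisfies
\[
2v\cdot g\le\sum_{i\in A}\kappa_i+\sum_iY_i\le\sum_{i\in A}\kappa_i+|g|^2+\eta s .
\]
Inserting this in (\ref{approx}) proves (\ref{loud}).

By Markov's inequality we can now fix the weights and $Q$ so that (i) and (ii) hold, and (iii) holds for all but a vanishing fraction of the configurations $\xi$. Call those configurations {\it good}. For them, (\ref{quiet}), (\ref{loud}) and $\theta=100\eta$ give
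\begin{equation}
2\,v\cdot Gv+2|A\cap Q|\ge(1+28\eta)s\qquad(s\le D).
\label{key}
\end{equation}

Apply (\ref{classes}) with $W=1/\alpha$ and $M=\lceil3\alpha N\rceil$. This gives ${\cal N}\le\alpha^{-20\alpha N}\le2^{\epsilon N/4}$. Subdividing the classes according to the spins on $Q$ leaves at most $2^{\epsilon N/2}$ of them. Classes with fewer than $2^{(1-\epsilon)N}$ good members contain in total at most $2^{(1-\epsilon/2)N}$ good configurations. Hence all but a vanishing fraction of the configurations are good and lie in a class with at least $2^{(1-\epsilon)N}$ good members. Let $\xi^0$ be any of them, and apply the fields
\begin{equation}
h_i=(G\xi^0)_i+2\chi_i\,\xi^0_i .
\label{fields}
\end{equation}
Every member of the class of $\xi^0$ has $|\phi_i-2\chi_i|\le\eta$. For the good members, Eqs.~(\ref{E}), (\ref{Gamma}) and (\ref{key}), with $\|G\|\le1/\alpha$ and $G_{ii}\le1+\eta$, yield
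\begin{align*}
(1+26\eta)s\le E(A)&\le(2/\alpha+4+2\eta)s\le3s/\alpha,\\
\Gamma(A)&\ge\left[2(1+28\eta)-2(1+\eta)-2\eta\right]s\\
&=52\eta s .
\end{align*}
This is (\ref{criterion}) with $\beta=3/\alpha$ and $\gamma=\theta/2$. For large $N$ all these configurations are stored with radius $\alpha x_0N/4\ge c\,\epsilon^{10}N$, which proves (B).

The results have three limitations. First, they are asymptotic. The constant in $\delta=c\,\epsilon^{10}$ is very small, and we claim no improvement at $N=40$. Second, only one pattern is prescribed. The others are fixed by the network, as in Ref.~\cite{pons}, and we give no efficient way to list them; finding similarly stable states of a spin glass appears to be hard \cite{huang}. Third, as in Ref.~\cite{pons}, relaxation by single flips is assumed and is not derived from a reservoir. Moreover, Eq.~(\ref{J}) applies on times long enough to resolve the tones, and these times grow with $N$.

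Summarizing, the capacity of an ion chain NN can be raised from a few patterns to $2^{(1-\epsilon)N}$, with a force that is the same for all ions. Every pattern is surrounded by an extensive energy barrier and is recovered exactly from a finite fraction of arbitrary errors. No memory of $N$ spins can have a better limiting rate. With individual addressing, the redundancy comes within one logarithmic factor of the sphere-packing bound (\ref{packing}). Whether pairwise interactions can remove that factor remains open.

\end{document}
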